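\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}

\title{\large{\textbf{HOMOTOPY EQUIVALENT BUT NON-HOMEOMORPHIC HOMOGENEOUS MANIFOLDS VIA HOPF'S DEGREE THEOREM}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of S. Ottenburger's theorem that certain explicit infinite families of homogeneous 5-manifolds with fundamental group $\Z/r$ are simply and tangentially homotopy equivalent but pairwise non-homeomorphic. We construct the homotopy equivalences directly, from the fact that two maps $S^1\times S^2\to S^3$ have the same degree. This replaces the spin bordism, surgery and Reidemeister torsion arguments of the original proof. It works for every $r\geq 3$, whether or not $r$ is prime to six.
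\end{abstract}

\section{Introduction}

A homotopy type may contain infinitely many closed manifolds. J. Milnor \cite{M-66} showed this for lens spaces by means of torsion. C.T.C. Wall \cite{W-99}, and later S. Chang and S. Weinberger \cite{CW-03}, used signature defects to find infinite families within one simple homotopy type. These families come from realization theorems. In 2011 S. Ottenburger \cite{Ot-11} found explicit ones which consist of homogeneous spaces.

Write $x,y$ for the standard basis of $H^2(S^2\times S^2;\Z)$ and $L^{p,q}$ for the total space of the principal circle bundle with first Chern class $px+qy$. Reflections in the two factors of the base give diffeomorphisms
\begin{equation}\label{sign}
L^{p,q}\cong L^{-p,q}\cong L^{p,-q}.
\end{equation}
For a fixed positive integer $r$ we abbreviate $M_q:=L^{r,qr}$.

\begin{thm}\label{main}
Let $r\geq 3$ and $q,q'$ be integers.
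\begin{itemize}
\item[(i)] The group $SU(2)\times SU(2)\times U(1)$ has a smooth transitive action on $M_q$.
\item[(ii)] If $q\equiv q' \pmod r$, there is a homotopy equivalence $M_{q'}\to M_q$ which is both simple and tangential.
\item[(iii)] $M_q$ and $M_{q'}$ are homeomorphic if and only if $|q|=|q'|$.
\end{itemize}
\end{thm}

Taking $r$ prime to six and $q=t+kr$, we obtain \cite[Theorem 1]{Ot-11}: the manifolds $L^{r,(t+kr)r}$, $k\in\Z$, are homogeneous, lie in one simple and tangential homotopy type, and are pairwise non-homeomorphic. One convention is needed in that formulation. If $r$ divides $2t$, the list contains $M_{-q}$ along with $M_q$, and by (\ref{sign}) these two have to be counted as one manifold. By (iii) there are no other repetitions.

The main work lies in (ii). In \cite{Ot-11} it is deduced from a homotopy classification. That classification requires a spectral sequence computation of $\Omega_5^{Spin}(B\Z/r\times\C P^\infty)$, modified surgery, and the evaluation of three characteristic numbers. Simplicity then comes from a formula for the Reidemeister torsion of circle bundles. We know of no other earlier proof. The sequel \cite{Ot-26a} gives a diffeomorphism classification, and it also has results on souls for all $r$ with an odd prime factor. The recent application to positive curvature \cite{Ot-26b} quotes the theorem from \cite{Ot-11}.

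Our proof of (ii) needs no classification. The manifold $M_q$ is a lens space bundle over $S^2$ whose clutching map is the $q$-th power of a fixed map $\varphi$. We show by comparing two degrees that $\varphi^r$ extends over a hemisphere to a map homotopic to the identity (Lemma \ref{key}). Gluing this map to the identity gives a simple homotopy equivalence $M_{q+r}\to M_q$.

Comparing bundles over spheres through their clutching maps is a classical method, due to A. Dold \cite{D-55}. I. Tamura \cite{T-57} used it to find homotopy equivalent but non-diffeomorphic sphere bundles. Quaternion multiplication was used to compare products with 3-dimensional lens spaces by W. Metzler \cite{Me-69}. The descriptions of $M_q$ in Lemma \ref{bundle}, its stable parallelizability, and the computation of the $\rho$-invariant from a disc bundle are all in \cite{Ot-11}, and we include short proofs of them. Our contribution is Lemma \ref{key} and its use in Proposition \ref{equiv}.

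By J. Cheeger and D. Gromoll \cite{CG-72}, a complete open manifold of nonnegative sectional curvature is a vector bundle over a closed totally convex submanifold, its soul. Ottenburger used his examples to answer a question of I. Belegradek, S. Kwasik and R. Schultz \cite{BKS-11} about souls of small codimension. Our maps also give this application, the existence statement of \cite[Theorem 2]{Ot-11}, for all $r\geq3$.

\begin{thm}\label{souls}
There is a constant $D$ with the following property. For all $r\geq3$ and all $q$, the manifold $M_q\times\R^3$ carries infinitely many complete metrics with $0\leq\sec\leq1$ whose souls are pairwise non-homeomorphic. These souls have trivial normal bundle of rank three, diameter at most $D$, and a transitive isometric action of $SU(2)\times SU(2)\times U(1)$.
\end{thm}

The sections have the following contents.

\medskip\noindent
\textit{A homotopy equivalence:} We prove Theorem \ref{main} (i) and (ii). The tools are Hopf's degree theorem and the sum theorem for Whitehead torsion.

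\medskip\noindent
\textit{Distinguishing homeomorphism types:} We recover $|q|$ from the $\rho$-invariant, which completes the proof of Theorem \ref{main}.

\medskip\noindent
\textit{Souls of codimension three:} We deduce Theorem \ref{souls}. This is the only section in which we do surgery.

\medskip\noindent
\textit{Remarks:} We comment on the key lemma and on the scope of the method.

\section{A homotopy equivalence}

In this section $r$ is any positive integer. We regard $S^3=SU(2)$ as the group of unit quaternions $v=a+bj$ with $a,b\in\C$. Left multiplication by $S^1\subset\C$ is then scalar multiplication of $(a,b)$. Its orbit space is $S^2=\C P^1$, and we write $[v]=[a:b]$. Let $C\subset S^1$ be the group of $r$-th roots of unity, and let $L=C\backslash S^3$ be the lens space of cosets $Cv$. The group $S^3$ acts on $L$ by right multiplication. With $D^2\subset\C$ the unit disc, put
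\[
X=D^2\times L,\qquad \varphi:\partial X\to\partial X,\quad \varphi(z,Cv)=(z,Czv).
\]

\begin{lem}\label{bundle}
\begin{itemize}
\item[(i)] $M_q$ is the quotient of $K=S^3\times S^3\times S^1$ by a closed subgroup.
\item[(ii)] $M_q$ is diffeomorphic to $X\cup_{\varphi^q}X$, where a boundary point $\xi$ of the first copy is identified with the point $\varphi^q(\xi)$ of the second.
\item[(iii)] $M_q$ is parallelizable.
\end{itemize}
\end{lem}
\textbf{Proof.} By (\ref{sign}), sign conventions for Chern classes and clutching maps do not matter.

(i) The first Chern class is additive under tensor products. So $M_q$ is the circle bundle associated to the product of two Hopf bundles by the character $(z_1,z_2)\mapsto z_1^rz_2^{qr}$. This means that
\[
M_q=T\backslash K,\qquad T=\{(z_1,z_2,z_1^{-r}z_2^{-qr})\mid z_1,z_2\in S^1\}.
\]

(ii) Every coset has a representative $(v,u,1)$. Its other representatives of this form are $(\zeta z^{-q}v,zu,1)$ with $\zeta\in C$ and $z\in S^1$. Hence $M_q$ is the bundle with fibre $L$ associated to the second Hopf bundle by the action $z\cdot Cv=Cz^qv$. The Hopf bundle has clutching function $z\mapsto z$, so $M_q$ has clutching map $\varphi^q$.

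(iii) The tangent bundle of $M_q$ is the sum of two pullbacks of $TS^2$ and the trivial line bundle along the circle fibres. Now apply $TS^2\oplus\underline{\R}\cong\underline{\R}^3$ twice.\hfill$\square$

\begin{lem}\label{key}
The diffeomorphism $\varphi^r$ of $\partial X$ extends to a map $F:X\to X$ which is homotopic to the identity.
\end{lem}
\textbf{Proof.} Since $S^1$ is commutative, the formula $c(z,[v])=v^{-1}zv$ defines a map $c:S^1\times S^2\to S^3$. The self-maps
\[
\alpha(z,[a:b])=(z^r,[a:b]),\qquad \beta(z,[a:b])=(z,[a^r:b^r])
\]
of $S^1\times S^2$ both have degree $r$, so $c\alpha$ and $c\beta$ have equal degrees. By Hopf's theorem \cite[\S7]{M-65}, maps of equal degree from a closed connected oriented 3-manifold to $S^3$ are homotopic. Thus $c\alpha\simeq c\beta$. Composing with the projection $S^1\times L\to S^1\times S^2$, we obtain homotopic maps $\partial X\to S^3$, namely
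\[
(z,Cv)\mapsto v^{-1}z^rv\qquad\textrm{and}\qquad (z,Cv)\mapsto P(v)^{-1}zP(v),
\]
where
\[
P(a+bj)=\frac{a^r+b^rj}{|a^r+b^rj|}.
\]
The quaternion $P(v)$ depends only on the coset $Cv$. The second map therefore extends over $X$, by
\[
(w,Cv)\mapsto P(v)^{-1}\Big(w+\sqrt{1-|w|^2}\,j\Big)P(v).
\]
By the homotopy extension property the first map extends as well, say to $\gamma:X\to S^3$. Define
\[
F(w,Cv)=\big(w,\;Cv\,\gamma(w,Cv)\big).
\]
For $z\in S^1$ we have $F(z,Cv)=(z,Cz^rv)=\varphi^r(z,Cv)$. Since $\gamma(1,Cv)=1$, the maps
\[
(w,Cv)\mapsto\big(w,\;Cv\,\gamma((1-s)w+s,Cv)\big),\qquad 0\leq s\leq1,
\]
form a homotopy from $F$ to the identity.\hfill$\square$

\medskip
We use the sum theorem \cite[(23.1)]{C-73} in the following form. Let $f:A_1\cup A_2\to B_1\cup B_2$ be a map of finite CW complexes, each the union of two subcomplexes. If $f$ restricts to simple homotopy equivalences $A_1\to B_1$, $A_2\to B_2$ and $A_1\cap A_2\to B_1\cap B_2$, then $f$ is a simple homotopy equivalence. As usual, compact smooth manifolds are given smooth triangulations, so that a map homotopic to a diffeomorphism is a simple homotopy equivalence.

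\begin{prop}\label{equiv}
For every $q$, the map
\[
f=F\cup\id:\ M_{q+r}=X\cup_{\varphi^{q+r}}X\longrightarrow X\cup_{\varphi^q}X=M_q
\]
is a simple and tangential homotopy equivalence.
\end{prop}
\textbf{Proof.} The map is well defined because $\varphi^q\circ F=\varphi^{q+r}$ on $\partial X$. On the first copy of $X$ it is homotopic to the identity, on the second copy it is the identity, and on their intersection it is a diffeomorphism. By the sum theorem it is a simple homotopy equivalence. By Lemma \ref{bundle} (iii) the bundles $f^*TM_q$ and $TM_{q+r}$ are both trivial, hence isomorphic.\hfill$\square$

\medskip
Composing these maps proves Theorem \ref{main} (ii). Theorem \ref{main} (i) follows from Lemma \ref{bundle} (i).

\section{Distinguishing homeomorphism types}

Let a finite group act freely and smoothly on a closed connected oriented 5-manifold $Y$, preserving the orientation. For each element $g\neq1$, M. Atiyah and I. Singer define a complex number $\rho(g,Y)$, the defect in the equivariant signature formula for a manifold bounded by $Y$. We need two standard facts about it.

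\begin{itemize}
\item[(A)] \cite[Theorem 6.12 and \S7]{AS-68}. Suppose that the action extends smoothly over a compact oriented manifold $W$ with $\partial W=Y$ and $H^3(W;\R)=0$, so that the equivariant signature of $W$ vanishes. Suppose that the fixed set of $g$ is a closed 4-manifold $B$, that its normal bundle is a complex line bundle with first Chern class $e$, and that $g$ rotates this bundle by the angle $\theta$. Then, with a sign depending on conventions,
\[
\rho(g,Y)=\pm\Big\langle\coth\big(e+\tfrac{i\theta}{2}\big)\big(1+\tfrac13p_1(B)\big),[B]\Big\rangle,
\]
where $\coth$ is expanded as a power series in $e$.
\item[(B)] \cite[Chapter 14B]{W-99}, see also \cite[\S2.1]{CM-11}. The number $\rho(g,Y)$ is invariant under equivariant homeomorphisms which preserve the orientation, and it changes sign when the orientation is reversed.
\end{itemize}

\noindent
\textbf{Proof of Theorem \ref{main} (iii).} If $|q|=|q'|$, then $M_q\cong M_{q'}$ by (\ref{sign}). For the converse put $Y_q=L^{1,q}$. By the case $r=1$ of Lemma \ref{bundle} (ii), this is an $S^3$-bundle over $S^2$, so it is simply connected. Dividing a principal circle bundle by $C$ multiplies its Chern class by $r$. Hence $Y_q$ is the universal cover of $M_q$, and the deck group $C$ acts by rotating the circle fibres.

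We apply (A) to the disc bundle $W$ bounded by $Y_q$ and to $g=\exp(i\theta)\in C\setminus\{1\}$. The fixed set is the zero section $B=S^2\times S^2$. We have $H^3(W;\R)=0$, $p_1(B)=0$ and $e=x+qy$, so that $\langle e^2,[B]\rangle=2q$. Since $\coth''=2\cosh/\sinh^3$, it follows that
\[
|\rho(g,Y_q)|=\big|q\coth''(\tfrac{i\theta}{2})\big|=2|q|\,\frac{|\cos(\theta/2)|}{|\sin(\theta/2)|^3}.
\]
Up to a constant factor this agrees with \cite[formula (6)]{Ot-11}. Therefore
\begin{equation}\label{max}
\max_{g\in C\setminus\{1\}}|\rho(g,Y_q)|=\frac{2\cos(\pi/r)}{\sin^3(\pi/r)}\,|q|.
\end{equation}

A homeomorphism $M_q\to M_{q'}$ lifts to a homeomorphism $Y_q\to Y_{q'}$ which is equivariant up to an automorphism of $C$. Neither an automorphism of $C$ nor a change of orientation affects the left side of (\ref{max}). By (B), that side therefore has the same value for $q$ and $q'$. For $r\geq3$ the coefficient of $|q|$ is positive, and so $|q|=|q'|$.\hfill$\square$

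\medskip
This completes the proof of Theorem \ref{main}.

\section{Souls of codimension three}

As in \cite{BKS-11} and \cite{Ot-11}, we combine the finiteness of a set of normal invariants with Wall's $\pi$-$\pi$ theorem. We use the following facts from \cite[Theorem 3.3 and Chapter 10]{W-99}.

\begin{itemize}
\item[(C)] A homotopy equivalence of compact smooth manifolds $X'\to X$ which is a diffeomorphism on the boundary has a normal invariant in $[X/\partial X,G/O]$. Suppose that $X$ is a codimension zero submanifold of a closed manifold $M$, and extend the map by the identity of the complement. The normal invariant of the extension is then the pullback under the collapse $M\to X/\partial X$.
\item[(D)] If two simple homotopy equivalences $N_0\to M$ and $N_1\to M$ of closed connected smooth 5-manifolds have the same normal invariant, then $N_0\times D^3$ and $N_1\times D^3$ are diffeomorphic. This follows from the $\pi$-$\pi$ theorem for $(M\times D^3,M\times S^2)$ and the $s$-cobordism theorem.
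\end{itemize}

\noindent
\textbf{Proof of Theorem \ref{souls}.} Let $X=D^2\times L$ as before. In degrees at most five, the nonzero homotopy groups of $G/O$ are $\pi_2=\Z/2$ and $\pi_4=\Z$. Since $H^4(X,\partial X;\Z)\cong H_1(X;\Z)\cong\Z/r$, the set $[X/\partial X,G/O]$ is finite. So two iterates $F^m$ and $F^n$ with $0\leq m<n$ have the same normal invariant. By (C), the same holds for the simple homotopy equivalences
\[
F^m\cup\id:M_{s+mr}\to M_s,\qquad F^n\cup\id:M_{s+nr}\to M_s
\]
for every integer $s$. By (D) we get $M_{s+mr}\times\R^3\cong M_{s+nr}\times\R^3$. Put $d=(n-m)r$. As $s$ is arbitrary, $M_{q+kd}\times\R^3$ is diffeomorphic to $M_q\times\R^3$ for all $k\in\Z$. By Theorem \ref{main} (iii), the manifolds $M_{q+kd}$ with $q+kd\geq0$ are pairwise non-homeomorphic.

Fix a bi-invariant metric on $K$, scaled so that $|[U,V]|\leq1$ for all orthonormal $U,V$ in the Lie algebra, and let $D$ be its diameter. Each quotient $T\backslash K$ inherits a $K$-invariant metric of diameter at most $D$. Let $\mathfrak t$ be the Lie algebra of $T$. For orthonormal $U,V\perp\mathfrak t$, O'Neill's formula gives
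\[
\sec(U,V)=\tfrac14\big|[U,V]\big|^2+\tfrac34\big|[U,V]_{\mathfrak t}\big|^2\in[0,1].
\]
The Riemannian product $M_{q+kd}\times\R^3$ has the same curvature bounds, and $M_{q+kd}\times\{0\}$ is a soul of it. Transporting these product metrics to $M_q\times\R^3$ proves the theorem.\hfill$\square$

\section{Remarks}

\begin{rem}
\begin{itemize}
\item[(i)] The map $F$ preserves the coordinate $w$, so the equivalences of Proposition \ref{equiv} cover the identity of $S^2$. The proof of Lemma \ref{key} shows that the loop $z\mapsto(v\mapsto zv)$ has order dividing $r$ in the fundamental group of the space of $C$-equivariant self-maps of $S^3$. For the general theory of such spaces see J. Becker and R. Schultz \cite{BS-73}.
\item[(ii)] The hypothesis $r\geq3$ is used only to make the coefficient in (\ref{max}) nonzero. In \cite{Ot-11} the primes two and three are excluded for the sake of the bordism computation.
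\item[(iii)] Theorem \ref{main} needs only a sufficient condition for homotopy equivalence, and we have not reproved the general classification \cite[Theorem 8]{Ot-11}. Nor do we treat the addendum to \cite[Theorem 2]{Ot-11} on codimensions one and two.
\end{itemize}
\end{rem}

\end{document}
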